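\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{LEM}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{REM}[TEO]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathsf A}
\newcommand{\RR}{\mathsf R}
\newcommand{\T}{\mathsf T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ex}[1]{\medskip\noindent\textbf{#1}}
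\newcommand{\bal}[2]{(\mathbf{#1})_{#2}}

\begin{document}

\title{Shimura curves in the Prym locus without computer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo, Frediani, Ghigi and Penegini found 43 families of \'etale double
covers, and 8 families of double covers with two branch points, whose Prym
varieties describe Shimura curves. Their proof relies on computer algebra and
on a separate geometric study of five of the families. We give a proof that
can be checked by hand, including the irreducibility of the generic Prym
variety. The five geometric arguments are replaced by one count of zeros of
holomorphic forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\RR_g$ be the moduli space of connected \'etale double covers $\tC\to C$
of smooth complex curves of genus $g$, and let $\RR_{g,[2]}$ be the moduli
space of double covers with two branch points. In both cases the
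anti-invariant part $P(\tC,C)$ of the Jacobian of $\tC$ carries a natural
principal polarization \cite{mumford}. One obtains the Prym maps
\[
\RR_g\longrightarrow\A_{g-1},\qquad \RR_{g,[2]}\longrightarrow\A_g ,
\]
and the closures of their images are the unramified and the ramified Prym
locus.

According to the Coleman--Oort conjecture, in large genus no special
subvariety of positive dimension is generically contained in the Torelli
locus; see \cite{mo}. In low genus, families of Galois covers of the line
provide examples \cite{moonen,fgp}. Colombo, Frediani, Ghigi and Penegini
\cite{cfgp} raised the same question for the Prym loci and proved the
following existence theorem.

\begin{TEO}[{\cite[Theorem 1.1]{cfgp}}]\label{main}
There exist $43$ families of \'etale double covers with $g\le13$ whose Prym
varieties describe Shimura curves in $\A_{g-1}$. In each of them the generic
Prym variety is irreducible if its dimension is at least $4$. There exist $8$
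families of double covers with two branch points and $g\le8$ whose Prym
varieties describe Shimura curves in $\A_g$.
\end{TEO}

Here irreducible means not a product of principally polarized abelian
varieties. The construction was later extended to more branch points
\cite{fg}, to families of higher dimension \cite{fgm} and to covers of higher
degree \cite{gm}. The lists of examples in all these papers rest on machine
computation. Our purpose is to give a short proof of Theorem \ref{main} that
does not.

We recall the construction. A family is given by a \emph{Prym datum}: a finite
group $\tG$, generators $x_1,\dots,x_4$ with product $1$, and a suitable
central involution $\sigma$. The curves $\tC$ are the $\tG$-covers of $\PP^1$
with local monodromies $x_i$, and $C=\tC/\sx\sigma\xs$. Let $V_-$ be the space
of holomorphic $1$-forms on $\tC$ that are anti-invariant under $\sigma$. The
Prym varieties describe a Shimura curve provided that
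\begin{gather}
\dim (S^2V_-)^\tG=1,\tag{A}\label{A}\\
\text{the multiplication map }m:(S^2V_-)^\tG\to H^0(\tC,2K_\tC)^\tG
\text{ is not zero.}\tag{B}\label{B}
\end{gather}
A product of non-zero forms is non-zero, so both conditions follow from
\begin{equation}
(S^2V_-)^\tG \text{ is spanned by a product }\omega\odot\eta
\text{ of two eigenvectors of }\tG.\tag{B1}\label{B1}
\end{equation}
In \cite{cfgp} conditions \eqref{A} and \eqref{B1}, as well as irreducibility,
are checked by computer. Five families fail \eqref{B1}. For each of them
\eqref{B} is proved by splitting the Prym variety up to isogeny and showing
that one factor moves.

We treat these five families together. Write the eigenvalues of $x_i$ in a
representation $\rho$ as $e^{2\pi\ii\alpha}$ with $0\le\alpha<1$, and call the
numbers $\alpha$ the \emph{exponents} of $\rho$ at $x_i$. Let $\alpha_i$ be
the largest exponent at $x_i$ and put
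\[
\delta(\rho):=\alpha_1+\alpha_2+\alpha_3+\alpha_4-2 .
\]

\begin{TEO}\label{zeros}
Condition \eqref{B} holds for every curve of the family in either of the
following cases.
\begin{enumerate}
\item[(a)] $V_-$ contains $\rho\oplus\rho^*$, where $\dim\rho\ge2$, some $x_i$
of order $2$ acts in $\rho$ as a reflection, and
$\delta(\rho),\delta(\rho^*)\le 1/2$.
\item[(b)] $V_-$ contains $\rho\oplus\rho$, where $\rho:\tG\to\SL(2,\Co)$ and
$\delta(\rho)\le1$.
\end{enumerate}
\end{TEO}

The computer is avoided by presenting the data suitably. An abelian datum is
given through its characters, and \eqref{B1} is read off from at most three
vectors of four integers. Seven non-abelian data come from abelian ones by a
symmetry of the four branch points. The other non-abelian data are given by
matrices or permutations, and a dimension count determines $V_-$ without any
character table. Irreducibility reduces to the Riemann--Hurwitz formula.

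In full, we prove the following, which contains Theorems 1.1 and 1.3 of
\cite{cfgp}. The data are numbered so that the genus and the order of the
group agree with the tables of that paper.

\begin{TEO}\label{precise}\
\begin{enumerate}
\item The unramified data $1$--$43$ of Section \ref{unram} have $g\le13$ and
yield Shimura curves in $\A_{g-1}$. Forty of them, $28$ abelian and $12$
non-abelian, satisfy \eqref{B1}. The data $39$, $42$, $43$ satisfy \eqref{A}
and \eqref{B} but not \eqref{B1}.
\item For these data the generic Prym variety is irreducible whenever $g\ge4$,
except for datum $12$, where it has dimension $3$ and is a product.
\item The ramified data R1--R9 of Section \ref{ram} have $g\le8$ and yield
Shimura curves in $\A_g$. The datum R2 gives the same curve as R1. Of the
other eight, six satisfy \eqref{B1}, and two satisfy \eqref{A} and \eqref{B}
but not \eqref{B1}.
\item After replacing six entries of the list in (1), one has $43$ pairwise
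inequivalent unramified data with $g\le13$ that yield Shimura curves, and for
which the generic Prym variety is irreducible whenever $g\ge4$.
\end{enumerate}
\end{TEO}

Part (4) settles two points of interpretation. The theorems of \cite{cfgp}
assert irreducibility ``for $g\ge4$'', which the text there explains as
dimension at least $4$. Moreover the enumeration used there counts some
equivalent data separately (see \ref{count}). By (4) the theorem also holds
under the strictest reading of both points. As in \cite{cfgp}, it is data that
are counted, and two data may give the same curve in $\A_{g-1}$. The appendix
of \cite{cfgp} also reports that the computer search for data satisfying
\eqref{B1} was exhaustive in a range of genera. This is not part of the
theorem, and we do not reprove it.

The conditions \eqref{A}, \eqref{B}, \eqref{B1} and the criterion based on
them are due to \cite{cfgp}, following \cite{fgp}, and we were guided by the
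groups and the examples listed in \cite{cfgp}. No statement or computation of
\cite{cfgp} is used in the proof. The description of abelian covers by their
characters is classical, and is applied to Prym varieties in
\cite[\S4]{fgm}. Lemma \ref{ext} is an instance of an inclusion of Fuchsian
groups in Singerman's list \cite{singerman}. The inequality behind Theorem
\ref{zeros} is an elementary form of the stability of parabolic bundles, which
Landesman and Litt \cite{ll} use to study derivatives of period maps.

The paper is organized as follows. Section \ref{special} recalls the one fact
on special subvarieties that we need. Section \ref{loci} contains all the
general arguments, including the proof of Theorem \ref{zeros}. Sections
\ref{unram} and \ref{ram} treat the unramified and the ramified examples. The
abelian data are tabulated in the appendix.

\section{Special subvarieties of $\A_g$}\label{special}

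Write $\A_g=\Sp(2g,\Z)\backslash\HH_g$, where $\HH_g$ is the Siegel space, and
let $A_J$ be the abelian variety corresponding to $J\in\HH_g$. The cotangent
space of $\HH_g$ at $J$ is $S^2H^{1,0}(A_J)$. The \emph{special} or
\emph{Shimura} subvarieties of $\A_g$ are the Hodge loci of the variation
$H^1(A_J,\mathbb Q)$. Those defined by the presence of endomorphisms are said
to be of PEL type \cite[\S3]{mo}. The following fact is standard; see
\cite[\S3]{fgp}.

\begin{TEO}\label{pel}
The fixed locus $\HH_g^\Gamma$ of a finite subgroup
$\Gamma\subset\Sp(2g,\Z)$ is a connected complex submanifold, with cotangent
space $(S^2H^{1,0}(A_J))^\Gamma$ at $J$. Its image in $\A_g$ is a special
subvariety of PEL type of the same dimension.
\end{TEO}

\section{Special subvarieties in the Prym loci}\label{loci}

\begin{DEF}
A \emph{Prym datum} $\Xi=(\tG,x,\sigma)$ consists of a finite group $\tG$,
generators $x=(x_1,\dots,x_r)$ of orders $m_i\ge2$ with $r\ge4$ and
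$x_1\cdots x_r=1$, and a central involution $\sigma$, such that the sum of
$|\tG|/m_i$ over the indices with $\sigma\in\sx x_i\xs$ is $0$ or $2$. The
datum is called \emph{unramified} or \emph{ramified} accordingly. Two data are
\emph{equivalent} if they differ by braid moves on $x$ and by an isomorphism
of groups respecting $\sigma$.
\end{DEF}

By Riemann's existence theorem, $\Xi$ defines a family of $\tG$-covers
$\tC_t\to\PP^1$ over the Teichm\"uller space $\T_{0,r}$. We usually omit $t$.
Above the $i$-th branch point there is a point $p_i$ with stabilizer
$\sx x_i\xs$, at which $x_i$ is a rotation by $2\pi/m_i$. The genus $\tg$ of
$\tC$ satisfies
\begin{equation}\label{RH}
2\tg-2=|\tG|\Bigl(-2+\sum_i\bigl(1-1/m_i\bigr)\Bigr).
\end{equation}
Put $G=\tG/\sx\sigma\xs$ and $C=\tC/\sx\sigma\xs$, and let $g$ be the genus of
$C$. The sum in the definition is the number of fixed points of $\sigma$. So
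$\tg=2g-1$ and $\dim V_-=g-1$ in the unramified case, while $\tg=2g$ and
$\dim V_-=g$ in the ramified case. An element $y\in\tG$ acts on forms by
$(y^{-1})^*$. The space $H^0(2K_\tC)^\tG$ is the cotangent space of
$\T_{0,r}$, so it has dimension $r-3$.

We include a proof of the criterion of \cite[Theorem 1.2]{cfgp}.

\begin{TEO}\label{crit}
If $m:(S^2V_-)^\tG\to H^0(2K_\tC)^\tG$ is injective for some $t$, then the
Zariski closure of the set of Prym varieties $P(\tC_t,C_t)$ is a special
subvariety of dimension $\dim(S^2V_-)^\tG$.
\end{TEO}

\begin{proof}
The group $\tG$ acts on the polarized lattice $H_1(\tC_t,\Z)_-$, independently
of $t$. Hence the period map $f$ of the Prym varieties takes values in the
fixed locus $\HH^\tG$. The codifferential of the period map of $J(\tC_t)$ is
multiplication of forms \cite[Ch.~XI, \S8]{acg}. Restricting to the
anti-invariant summand, we see that the codifferential of
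$f:\T_{0,r}\to\HH^\tG$ is $m$. So $f$ is a submersion at some point, and its
image contains a non-empty open subset of the connected manifold $\HH^\tG$.
Such a subset is contained in no proper analytic subset. Now apply Theorem
\ref{pel}.
\end{proof}

From now on $r=4$. By Theorem \ref{crit}, a datum satisfying \eqref{A} and
\eqref{B} yields a Shimura curve.

\subsection{Condition \eqref{A}}
Call a representation \emph{odd} if $\sigma$ acts as $-1$. By the
Chevalley--Weil formula \cite{cw}, an odd irreducible representation $\rho$
occurs in $V_-$ with multiplicity
\begin{equation}\label{CW}
\mult(\rho)=(\text{sum of all exponents of $\rho$ at }x_1,\dots,x_4)-\dim\rho .
\end{equation}
To determine $V_-$ it is therefore enough to exhibit distinct odd irreducible
representations with $\sum\mult(\rho)\dim\rho=\dim V_-$. By Schur's lemma
\begin{equation}\label{N}
\dim(S^2V_-)^\tG=\sum_{\{\rho,\rho^*\}}\mult(\rho)\mult(\rho^*)
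+\sum_{\rho\text{ orth.}}\binom{\mult(\rho)+1}2
+\sum_{\rho\text{ sympl.}}\binom{\mult(\rho)}2 ,
\end{equation}
where the first sum is over the unordered pairs with $\rho\not\cong\rho^*$.

By a \emph{character} we mean a one-dimensional representation $\chi$. We
identify it with its vector of exponents, and write
$\chi=(a_1,a_2,a_3,a_4)_n$ if the exponent at $x_i$ is $a_i/n$. We call $\chi$
\emph{full} if no $a_i$ is zero, and \emph{balanced} if moreover
$\sum a_i=2n$.

\begin{LEM}\label{ab}
If $\tG$ is abelian and has exactly one balanced odd character $\chi$ up to
inversion, then \eqref{B1} holds, with $\omega$ and $\eta$ spanning the
eigenspaces of $\chi$ and $\chi^{-1}$.
\end{LEM}

\begin{proof}
If an odd character $\lambda$ has $k$ non-zero exponents, then
$\mult(\lambda)+\mult(\lambda^{-1})=k-2$ by \eqref{CW}. So both multiplicities
are positive exactly when $\lambda$ is balanced, and then both equal $1$. The
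claim follows from \eqref{N}.
\end{proof}

\begin{LEM}\label{ext}
Let $\Xi=(A,x,\sigma)$ and $\chi$ be as in Lemma \ref{ab}. Let $\pi$ be a
double transposition of $\{1,2,3,4\}$. Suppose that permuting the exponents by
$\pi$ sends characters of $A$ to characters of $A$, and odd ones to odd ones.
Then there is a Prym datum $\Xi'$ with group $A\rtimes\Z/2$ that satisfies
\eqref{A} and \eqref{B} and yields the same Shimura curve as $\Xi$. It
satisfies \eqref{B1} if and only if $\pi$ fixes $\chi$.
\end{LEM}

\begin{proof}
We may assume $\pi=(12)(34)$. By duality there is an automorphism $\varphi$ of
$A$ with $\varphi(x_i)=x_{\pi(i)}$ and $\varphi(\sigma)=\sigma$. Let
$A'=A\rtimes\sx s\xs$, where the involution $s$ acts by $\varphi$, and put
\[
\Xi'=\bigl(A',\ (s,\ s(x_1x_3)^{-1},\ x_1,\ x_3),\ \sigma\bigr).
\]
The second generator is an involution because $x_1x_2x_3x_4=1$. If $\tC$ is a
cover with this monodromy, then $\tC/A$ is the double cover of $\PP^1$
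branched at the first two points, hence is rational. The cover $\tC\to\tC/A$
has local monodromies $x_1,\varphi(x_1),x_3,\varphi(x_3)$. So $\tC$ belongs to
the family of $\Xi$.

The spaces $H^0(2K_\tC)^{A'}\subset H^0(2K_\tC)^A$ are both lines, so they are
equal. Since $m$ is equivariant and embeds $(S^2V_-)^A$ in this line,
$\omega\odot\eta$ is $A'$-invariant. This gives \eqref{A} and \eqref{B}. The
Shimura curve of $\Xi'$ is contained in that of $\Xi$, hence equal to it.
Finally $s$ preserves the lines $\Co\omega$ and $\Co\eta$ if and only if
$\chi\circ\varphi=\chi$.
\end{proof}

\subsection{Condition \eqref{B}}

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $U\subset V_-$ be any subrepresentation isomorphic to $\rho$, with
$\dim\rho\ge2$. Choose a coordinate $z$ at $p_i$ in which $x_i$ is linear. The
form $z^{k-1}dz$ has exponent $-k/m_i$ modulo $1$. Hence every form in $U$
vanishes at $p_i$ to order at least $m_i(1-\alpha_i)-1$. The base divisor of
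$U$ is $\tG$-invariant, so it equals
\[
\sum_i\bigl(m_i(1-\alpha_i)-1\bigr)\,O_i+E ,
\]
where $O_i$ is the orbit of $p_i$ and $E$ is effective and invariant. Its
degree is less than $2\tg-2$, because two independent forms have different
divisors. As $\deg O_i=|\tG|/m_i$, formula \eqref{RH} gives
\begin{equation}\label{bound}
\deg E<\delta(\rho)\,|\tG| .
\end{equation}

(a) Choose a basis $\omega_1,\dots,\omega_d$ of a copy $U$ of $\rho$ in which
$x_i$ acts as $\operatorname{diag}(-1,1,\dots,1)$. Let $\eta_1,\dots,\eta_d$
be the dual basis of a copy of $\rho^*$. The tensor $\sum\omega_j\odot\eta_j$
is invariant. For $j>1$ the forms $\omega_j$ and $\eta_j$ are fixed by $x_i$,
so they vanish at $p_i$. Suppose that $\omega_1(p_i)=0$. Then $p_i$ is a base
point of $U$, and since $m_i(1-\alpha_i)-1=0$ we get $E\ge O_i$. Thus
$\deg E\ge|\tG|/2$, against \eqref{bound}. In the same way
$\eta_1(p_i)\ne0$. So $\sum\omega_j\eta_j$ does not vanish at $p_i$.

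(b) Let $\omega_1,\omega_2$ and $\eta_1,\eta_2$ be corresponding bases of the
two copies of $\rho$. The tensor $\omega_1\odot\eta_2-\omega_2\odot\eta_1$ is
invariant because $\det\rho=1$. Suppose that $\omega_1\eta_2-\omega_2\eta_1$
vanishes at a point $p$ with trivial stabilizer. Then there is
$(a,b)\neq(0,0)$ such that both forms $a\omega_j+b\eta_j$ vanish at $p$. These
forms span a copy $U$ of $\rho$ for which $E$ contains the orbit of $p$. Thus
$\deg E\ge|\tG|$, against \eqref{bound}.
\end{proof}

When $\rho$ is irreducible, the tensors used above have rank
$2\dim\rho\ge4$. So in these cases \eqref{B1} does not hold.

\subsection{Irreducibility}
We use the following result of Mumford \cite[\S7]{mumford} on an \'etale
double cover with $g\ge3$. If $C$ is not hyperelliptic, then $P(\tC,C)$ is
irreducible. If $C$ is hyperelliptic and $\tau,\sigma\tau$ are the lifts of
its hyperelliptic involution, then
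\begin{equation}\label{prod}
P(\tC,C)\cong J(\tC/\sx\tau\xs)\times J(\tC/\sx\sigma\tau\xs)
\end{equation}
as principally polarized abelian varieties. Let $\bar x_i$ be the image of
$x_i$ in $G$.

\begin{LEM}\label{hyp}
Suppose that all the curves $C_t$ of an unramified datum are hyperelliptic.
Then one of the following holds.
\begin{enumerate}
\item[(i)] Some $\bar x_i$ is a central involution of $G$, and the orders
$a,b,c$ of the other three generators in $G/\sx\bar x_i\xs$ satisfy
$1/a+1/b+1/c>1$.
\item[(ii)] The $\bar x_i$ are conjugate in pairs, and $|\tG|$ equals $2g+2$
or $4g+4$.
\end{enumerate}
\end{LEM}

\begin{proof}
Take branch points with general cross-ratio, so that a non-trivial
automorphism of $\PP^1$ permuting them acts on them as a double transposition.
The hyperelliptic involution $h$ of $C$ commutes with $G$.

Suppose $h\in G$. Then $C/\sx h\xs\to C/G$ is a Galois cover of genus zero. By
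Riemann--Hurwitz it has at most three branch points, so some $\bar x_i$ equals
$h$, and the inequality in (i) holds.

Suppose $h\notin G$. Then $h$ induces a non-trivial involution of $C/G$, which
exchanges the branch points in pairs. Since $h$ commutes with $G$, exchanged
points have conjugate monodromies. The $2g+2$ fixed points of $h$ form a
$G$-stable set lying over the two fixed points of the induced involution.
These are not branch points, so $2g+2$ is $|G|$ or $2|G|$.
\end{proof}

The reducible locus is closed. So if (i) and (ii) both fail, the generic Prym
variety of the family is irreducible.

\section{Examples in the Prym locus}\label{unram}

\subsection{The abelian examples}\label{abelian}
Each row of Table 1 in the appendix gives vectors $u,v$, or $u,v,v'$. The
entries of each vector are residues modulo its subscript, with sum zero. Let
$\tG$ be the product of the corresponding cyclic groups. Put $x_i=(u_i,v_i)$,
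or $x_i=(u_i,v_i,v_i')$, and let $\sigma$ be the involution of the first
factor. In every row the $x_i$ generate $\tG$. The characters of $\tG$ are the
integral combinations of the given vectors, and the odd ones are those in
which $u$ has an odd coefficient.

Except in rows 13 and 40 we have
\[
u=\eps:=(1,1,0,0)_2 .
\]
Then $\sigma$ is not a multiple of $x_3$ or $x_4$. Nor is it a multiple of
$x_1$ or $x_2$, since $\bar x_1$ and $\bar x_2$ have even order. In rows 13
and 40 we have $\sigma=(2,0)$, whereas the involutions of the groups
$\sx x_i\xs$ are $(0,2),(2,2)$ and $(0,4),(2,4)$ respectively. So all the data
are unramified.

The last column lists all full odd characters up to sign. For instance, in row
35 we have $v=(3,1,9,11)_{12}$, and up to sign the odd characters are
$\eps+kv$ with $0\le k\le6$. For even $k$ some entry is zero, and $k=1,3,5$
give
\[
(9,7,9,11)_{12},\qquad (3,9,3,9)_{12},\qquad (9,11,9,7)_{12}.
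\]
Only the second is balanced. In every row exactly one listed character is
balanced, so \eqref{B1} holds by Lemma \ref{ab}.

\subsection{The non-abelian examples satisfying \eqref{B1}}\label{nonab}\

\ex{Examples 5, 25, 32, 37, 38, 41.}
Apply Lemma \ref{ext} with $\pi=(13)(24)$ to rows 2, 20, 29, 35, 36, 40
respectively. In these rows $\pi$ changes the sign of $v$ and $v'$. It fixes
the balanced character, which together with $v$ and $v'$ generates the
character group. So the hypothesis of the lemma holds, and we get six
non-abelian data satisfying \eqref{B1}, with
\[
(g,|\tG|)=(3,16),\ (5,32),\ (7,32),\ (9,48),\ (9,64),\ (11,64).
\]

\ex{Example 9.}
Let $\tG=\{\pm1\}\times A_4$ and $\sigma=(-1,1)$. With $a=(12)(34)$ and
$b=(123)$ put
\[
x=\bigl((-1,a),\ (-1,a),\ (1,b),\ (1,b^{-1})\bigr).
\]
This datum is unramified and $g=3$. The product of the first coordinate with a
cubic character of $A_4$ is the balanced odd character $\chi=(3,3,2,4)_6$.
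Hence $V_-=\chi\oplus\chi^{-1}$ and \eqref{B1} holds.

\ex{Examples 11, 12, 14, 26, 33.}
Consider the anticommuting involutions
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix},\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad XYZ=\ii I .
\]
Let $\chi$ and $\rho$ be the two projections of $\Co^*\times\GL(2,\Co)$. The
second and third columns below define elements $x_i$ of this group. Let $\tG$
be the subgroup they generate, and put $\sigma=(-1,-I)$.
\[
\begin{array}{c|c|c|c|c|l}
 &\chi&\rho(x_1),\dots,\rho(x_4)&\tG&g&V_-\\ \hline
11&(2,2,1,3)_4&I,\,ZX,\,X,\,Z&\Z/4\rtimes\Z/4&4&
 \chi\oplus\chi^{-1}\oplus\chi'\\
12&(2,2,2,2)_4&I,\,\ii X,\,\ii Y,\,\ii Z&\Z/2\times Q_8&4&\chi\oplus\rho\\
14&(1,1,3,3)_4&X,\,X,\,Z,\,Z&\Z/4\rtimes\Z/4&5&
 \chi\oplus\chi^{-1}\oplus2\chi'\\
26&(2,2,1,3)_4&Z,\,X,\,X,\,Z&\Z/4\times D_4&5&
 \chi\oplus\chi^{-1}\oplus\chi'\oplus\chi''\\
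33&(2,2,1,3)_4&-\ii I,\,X,\,Y,\,Z&(\Z/4)^2\rtimes\Z/2&7&
 \chi\oplus\chi^{-1}\oplus\chi'\oplus\chi''\oplus\rho
\end{array}
\]
The group $\tG$ contains $(1,-I)$ as a commutator, and $(-1,I)$ as $x_1$ or
$x_3^2$. So it contains $\sigma$. No $x_i$ or $x_i^2$ equals $\sigma$, so the
data are unramified. The image of $\rho$ has order $16$ in Example 33 and
order $8$ otherwise. Its kernel has order $4$ in Example 26, where
$x_2x_3=(-\ii,I)$. In the other cases $\chi^2$ factors through $\rho$ and the
kernel has order $2$. This gives $|\tG|$, and $g$ follows from \eqref{RH}.

Let $\kappa(y)$ be $1$ or $-1$ according as $\rho(y)$ is diagonal or
antidiagonal. Put $\chi'=\chi\kappa$ and $\chi''=\chi^{-1}\kappa\det\rho$.
These characters are odd. Where they appear in the table, $\chi'$ is
$(3,3,3,3)_4$ in Example 14 and $(2,0,3,3)_4$ otherwise, and $\chi''$ is
$(0,2,3,3)_4$. Formula \eqref{CW} gives the multiplicities shown, and the
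dimensions add up to $g-1$. The representation $\rho$ is symplectic in Example
12 and is not self-dual in Example 33. So only $\chi^{\pm1}$ contributes to
\eqref{N}, and \eqref{B1} holds.

\subsection{The three remaining examples}\label{three}\

\ex{Example 39.}
Let $\zeta=e^{2\pi\ii/3}$ and consider the reflections of $\Co^3$
\[
r_1(z)=(z_2,z_1,z_3),\qquad r_2(z)=(\zeta z_2,\zeta^2z_1,z_3),\qquad
r_3(z)=(z_1,z_3,z_2).
\]
They generate the group $H$, of order $54$, of monomial matrices whose
non-zero entries are cube roots of unity with product $1$. Put
\[
\tG=\{\pm I\}\times H,\qquad \sigma=-I,\qquad
x=\bigl(-r_1,\ -r_2,\ r_3,\ (r_1r_2r_3)^{-1}\bigr).
\]
The $x_i$ generate $\tG$, since $(x_2x_3)^3=-I$. From
$r_1r_2r_3(z)=(\zeta^2z_1,\zeta z_3,z_2)$ we see that $x_4$ has eigenvalues
$\zeta,\zeta,-\zeta$. So the orders are $(2,2,2,6)$, the datum is unramified,
and $g=10$.

Let $\rho$ be the given representation on $\Co^3$, and let
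$\kappa(\pm h)=\det h$ for $h\in H$, so that $\kappa=(1,1,1,1)_2$. The
exponents, in sixths, are as follows.
\[
\begin{array}{c|cccc}
&x_1&x_2&x_3&x_4\\ \hline
\rho&0,3,3&0,3,3&0,0,3&2,2,5\\
\rho^*&0,3,3&0,3,3&0,0,3&1,4,4\\
\rho\otimes\kappa&0,0,3&0,0,3&0,3,3&2,5,5
\end{array}
\]
These three odd irreducible representations are distinct and have multiplicity
$1$. Thus $V_-=\rho\oplus\rho^*\oplus(\rho\otimes\kappa)$, and \eqref{A} holds
by \eqref{N}. Since $x_3$ is a reflection, $\delta(\rho)=1/3$ and
$\delta(\rho^*)=1/6$, Theorem \ref{zeros}(a) gives \eqref{B}.

\ex{Example 42.}
Let $T\subset\operatorname{SU}(2)$ be the binary tetrahedral group, isomorphic
to $\SL(2,\mathbb F_3)$. It is generated by the unit quaternions
$a=(-1+\mathbf i+\mathbf j+\mathbf k)/2$ and
$b=(-1+\mathbf i-\mathbf j-\mathbf k)/2$. These and $c=-(ab)^{-1}$ have real
part $-1/2$, hence order $3$. Put
\[
\tG=\{\pm1\}\times T,\qquad\sigma=(1,-1),\qquad
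x=\bigl((-1,-1),\ (-1,a),\ (-1,b),\ (-1,c)\bigr).
\]
We have $x_i^3=(-1,1)$ for $i>1$. So the $x_i$ generate $\tG$, the orders are
$(2,6,6,6)$, the datum is unramified, and $g=13$.

The images of $a,b,c$ in $T/Q_8\cong\Z/3$ are non-trivial and have trivial
product, so they are equal. Hence $\lambda=(3,1,1,1)_6$ is a character of
$\tG$, and $\lambda(\sigma)=1$. Let $\rho$ be the projection to
$T\subset\SL(2,\Co)$, and put $\rho_k=\rho\otimes\lambda^k$ for $k\in\Z/6$.
Modulo $1$, the exponents of $\rho_k$ are $(k+1)/2$ twice at $x_1$, and
$(k+2)/6$, $(k+4)/6$ at each other $x_i$. So the $\rho_k$ are distinct, and
\eqref{CW} gives
\[
V_-=2\rho_0\oplus2\rho_1\oplus\rho_2\oplus\rho_3 .
\]
Here $\rho_k^*\cong\rho_{-k}$, and $\rho_0$, $\rho_3$ are symplectic. Thus
\eqref{A} holds by \eqref{N}. Since $\delta(\rho_0)=1/2$, Theorem
\ref{zeros}(b) gives \eqref{B}.

\ex{Example 43.}
Let $\tG=\{(z,w)\in\Co^*\times S_4: z^2=\sgn w\}\cong A_4\rtimes\Z/4$ and
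$\sigma=(-1,1)$. With $a=(1234)$ and $b=(1243)$ put
\[
x=\bigl((\ii,a),\ (\ii,a^{-1}),\ (\ii,b),\ (\ii,b^{-1})\bigr).
\]
The $x_i$ generate $\tG$, since $a,b$ generate $S_4$ and $x_1x_2=\sigma$. They
have order $4$ and $x_i^2\ne\sigma$. So the datum is unramified and $g=13$.

Let $\lambda$ be the first coordinate. Let $\rho$ and $\rho'$ be the tensor
products of $\lambda$ with the irreducible two-dimensional and the standard
three-dimensional representation of $S_4$. At every $x_i$ the exponents of
$\lambda^{-1}$, $\rho$, $\rho'$ are $\{\frac34\}$, $\{\frac14,\frac34\}$,
$\{0,\frac12,\frac34\}$ respectively. Hence
\[
V_-=2\lambda^{-1}\oplus2\rho\oplus2\rho' .
\]
Only $\rho$ is self-dual, and $\det\rho=1$. Thus \eqref{A} holds by \eqref{N}.
Since $\delta(\rho)=1$, Theorem \ref{zeros}(b) gives \eqref{B}.

\subsection{Irreducibility of the examples}
We prove Theorem \ref{precise}(2), so let $g\ge4$. The data obtained from
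Lemma \ref{ext} give no new curves and can be ignored. Leaving aside 11 and
12, we check that both alternatives of Lemma \ref{hyp} fail.

The equality in (ii) holds only for 23--24, 29 and 33. For 23--24 and 29 the
group is abelian and the $\bar x_i$ are distinct. For 33 the orders are
$(4,2,4,4)$. So (ii) never holds.

For (i), some $x_i$ must have order $2$. In 26, 33 and 39 the generators of
order $2$ are not central in $G$. The other data with such a generator are
listed below, and in each case $1/a+1/b+1/c\le1$.
\[
\begin{array}{c|c|c|c|c|c}
\text{data}&10,\ 42&15\text{--}19&23\text{--}24,\ 28,\ 31&30&34\\ \hline
(a,b,c)&(3,3,3)&(2,4,4)&(2,3,6)&(5,5,5)&(3,6,6)
\end{array}
\]

In Examples 11 and 12 put $\tau=x_1$. The curve $\tC/\sx\sigma,\tau\xs$ is a
$(\Z/2)^2$-cover of $\PP^1$ with three branch points, hence is rational. So
\eqref{prod} applies. In Example 11 the curve $\tC/\sx\tau\xs$ is a
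$D_4$-cover of type $(4,2,2)$, of genus $0$. Thus the Prym variety is a
Jacobian and is irreducible. In Example 12 it is a $Q_8$-cover of type
$(4,4,4)$, of genus $2$. Thus the Prym variety, of dimension $3$, is a
product. \qed

\begin{REM}
The exception does not depend on our choice of generators. For any unramified
datum with $\tG=\Z/2\times Q_8$ and $g=4$, formula \eqref{RH} forces the
orders $(2,4,4,4)$. The involution $x_1$ is not a square, because $\tG$ needs
three generators, and the argument above applies unchanged. So for the list in
\cite{cfgp} the condition ``$g\ge4$'' has to be read as a condition on the
dimension.
\end{REM}

\subsection{The number of families}\label{count}
We have constructed $23$ abelian data, one for each row of Table 1, and $15$
non-abelian data. They are pairwise inequivalent. Indeed the genus, the group
and the orders $m_i$ separate them, except within the blocks 1--3, 6--8 and
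15--19. (The centre of $G$ has exponent $2$ in Example 25 and exponent $4$ in
Example 26.) Within these blocks the rows differ by the balanced character, up
to sign and permutation, or by the number of distinct entries of $v$, which is
the number of distinct $\bar x_i$.

The procedure in the appendix of \cite{cfgp} takes $(\tG,x)$ up to braid moves
and isomorphism, and then chooses $\sigma$. An abelian datum therefore
accounts for $k$ entries of the list if the automorphisms of $\tG$ permuting
the $x_i$ carry $\sigma$ to $k$ different involutions. In rows 2, 6 and 23 the
transposition $(12)$ fixes $\eps$ and adds $\eps$ to $v$ and $v'$. So it comes
from an automorphism moving $\sigma$, and each of these rows gives two
entries. In row 20 the characters are all the vectors modulo $4$ with sum zero
and entries of equal parity. So every permutation of the $x_i$ comes from an
automorphism, and $\sigma=x_1+x_3$ is carried to each of the three elements
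$x_1+x_j$, $j>1$. This gives $23+5=28$ abelian entries. With the $12$ data of
\ref{nonab} and the $3$ data of \ref{three}, Theorem \ref{precise}(1) follows.

To prove (4), discard the five repeated entries and Example 12, and apply
Lemma \ref{ext} six more times as follows.
\[
\begin{array}{c|c|l|c}
\text{row}&\pi&\text{images of }u,v\text{ (and }v')&(g,|\tG|)\\ \hline
1&(13)(24)&u+2v,\ \ v&(3,16)\\
2&(12)(34)&u,\ \ {-v}&(3,16)\\
4&(12)(34)&u,\ \ {-v}&(3,24)\\
8&(13)(24)&u+2v+v',\ \ v+v',\ \ v'&(3,32)\\
13&(12)(34)&-u,\ \ v&(5,32)\\
23&(12)(34)&u,\ \ 2v+v',\ \ 3v&(5,48)
\end{array}
\]
In each case $\pi$ moves the balanced character. So the new data fail
\eqref{B1}, unlike all the earlier data with $g\le5$. They are pairwise
inequivalent, since $G$ is abelian for the first and dihedral for the second.
The two with $g=5$ give the Shimura curves of rows 13 and 23, which are
generically irreducible. \qed

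\section{Examples in the ramified Prym locus}\label{ram}

\ex{Examples R1, R3, R4, R6, R7, R8.}
These are the rows of Table 2, read as in \ref{abelian} with $u=\eps$. Here
$v$ has odd order $n$, so $\tG\cong\Z/2n$. The elements $x_1,x_2$ have order
$2n$, and $x_3,x_4$ have odd order. Hence $\sigma$ has two fixed points. In
each row there is one balanced odd character up to sign, so \eqref{B1} holds
by Lemma \ref{ab}.

\ex{Example R2.}
Apply Lemma \ref{ext} to R1 with $\pi=(12)(34)$, which fixes $\eps$ and
changes the sign of $v$. The new group is dihedral of order $12$, and the
Shimura curve is that of R1.

\ex{Examples R5, R9.}
Let $n=3$ or $n=5$ respectively, and $\zeta=e^{2\pi\ii/n}$. Put
\[
\tG=\sx\zeta I\xs\times\sx X,Z\xs\cong\Z/n\times D_4,\qquad \sigma=-I,\qquad
x=(X,\ Z,\ \zeta I,\ \zeta^{-1}ZX).
\]
The orders are $(2,2,n,4n)$, and $\sigma$ lies only in $\sx x_4\xs$. So the
datum is ramified and $g=2n-2$.

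Let $\rho_k$ be the representation sending $X,Z,\zeta I$ to $X,Z,\zeta^kI$, so
that $\rho_k^*\cong\rho_{n-k}$. Put $w=k/n$. If $\frac14<w<\frac34$, the
exponents of $\rho_k$ are
\[
\{0,\tfrac12\},\qquad\{0,\tfrac12\},\qquad\{w,w\},\qquad
\{\tfrac34-w,\tfrac54-w\},
\]
so $\mult(\rho_k)=1$ and $\delta(\rho_k)=1/4$. If $\frac34<w<1$, the last pair
becomes $\{\frac54-w,\frac74-w\}$ and $\mult(\rho_k)=2$. Therefore
\[
V_-=\rho_1\oplus\rho_2\quad(n=3),\qquad\qquad
V_-=\rho_2\oplus\rho_3\oplus2\rho_4\quad(n=5).
\]
Thus \eqref{A} holds by \eqref{N}. Since $x_1$ acts as a reflection, Theorem
\ref{zeros}(a) gives \eqref{B}.

\medskip
This proves Theorem \ref{precise}(3), and completes the proof of Theorems
\ref{precise} and \ref{main}. \qed

\section*{Appendix}

The tables list the abelian data in the notation of \ref{abelian}. Unless it
is shown, $u$ is $\eps=(1,1,0,0)_2$. The last column is obtained by writing
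down the vectors $u+kv$, or $u+kv+k'v'$, deleting those with a zero entry, and
keeping one from each opposite pair. The balanced character is in bold type.

In matching the numbering with Table 1 of \cite{cfgp}, we have read two of its
ranges as 15--19 and 20--22, and the genus of its entry 27 as $6$. The order
within a block with the same group and genus is our own.

{\small
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|l|l|}
\hline
\text{no.}&g&|\tG|&v\ \ (\text{and }v')&
\text{full odd characters up to sign}\\ \hline
1&3&8&(1,1,1,1)_4&\bal{3,3,1,1}{4}\\
2\text{--}3&3&8&(1,3,3,1)_4&\bal{3,1,3,1}{4}\\
4&3&12&(3,3,1,5)_6&\bal{3,3,2,4}{6}\\
6\text{--}7&3&16&(2,0,1,1)_4,\ (0,1,0,1)_2&\bal{2,2,2,2}{4}\\
8&3&16&(2,1,0,1)_4,\ (1,0,1,0)_2&\bal{2,3,2,1}{4}\\ \hline
10&4&12&(3,1,1,1)_6&\bal{3,5,2,2}{6}\\ \hline
13&5&16&(1,1,1,1)_4;\ u=(0,0,1,3)_4&\bal{2,2,3,1}{4}\\
15&5&16&(4,2,1,1)_8&\bal{4,4,4,4}{8}\\
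16&5&16&(4,6,1,5)_8&\bal{4,4,4,4}{8}\\
17&5&16&(4,1,2,1)_8&\bal{4,6,4,2}{8}\\
18&5&16&(4,1,6,5)_8&\bal{4,6,4,2}{8}\\
19&5&16&(6,1,4,5)_8&\bal{2,5,4,5}{8},\ (6,7,4,7)_8\\
20\text{--}22&5&16&(1,1,3,3)_4,\ (1,0,1,0)_2&
 \bal{1,3,1,3}{4},\ (3,3,3,3)_4\\
23\text{--}24&5&24&(3,0,1,2)_6,\ (0,1,0,1)_2&\bal{3,3,2,4}{6}\\ \hline
27&6&16&(2,1,6,7)_8&(6,5,6,7)_8,\ \bal{2,7,2,5}{8}\\
28&6&24&(6,3,4,11)_{12}&\bal{6,6,4,8}{12}\\ \hline
29&7&16&(1,3,7,5)_8&(5,7,7,5)_8,\ \bal{6,2,6,2}{8},\ (7,5,5,7)_8\\
30&7&20&(5,3,1,1)_{10}&(5,1,2,2)_{10},\ \bal{5,7,4,4}{10}\\
31&7&24&(6,3,2,1)_{12}&\bal{6,6,8,4}{12}\\ \hline
34&8&24&(10,1,6,7)_{12}&\bal{4,7,6,7}{12},\ (8,11,6,11)_{12}\\ \hline
35&9&24&(3,1,9,11)_{12}&
 (9,7,9,11)_{12},\ \bal{3,9,3,9}{12},\ (9,11,9,7)_{12}\\
36&9&32&(1,0,3,0)_4,\ (0,1,0,3)_4&(3,3,3,3)_4,\ \bal{3,1,3,1}{4}\\ \hline
40&11&32&(2,1,6,7)_8;\ u=(1,1,1,1)_4&(2,2,2,2)_8,\ \bal{2,6,2,6}{8}\\ \hline
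\end{array}
\]
\begin{center}Table 1. Unramified abelian data.\end{center}

\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|l|l|}
\hline
\text{no.}&g&|\tG|&v&\text{full odd characters up to sign}\\ \hline
\text{R1}&2&6&(1,2,1,2)_3&\bal{5,1,2,4}{6}\\
\text{R3}&4&10&(1,1,1,2)_5&\bal{7,7,2,4}{10},\ (9,9,4,8)_{10}\\
\text{R4}&4&10&(3,4,1,2)_5&(1,3,2,4)_{10},\ \bal{7,1,4,8}{10}\\
\text{R6}&6&14&(4,6,1,3)_7&
 (1,5,2,6)_{14},\ \bal{9,3,4,12}{14},\ (3,1,6,4)_{14}\\
\text{R7}&6&14&(5,5,1,3)_7&
 (3,3,2,6)_{14},\ (13,13,4,12)_{14},\ \bal{9,9,6,4}{14}\\
\text{R8}&7&18&(7,7,3,1)_9&
 (5,5,6,2)_{18},\ (1,1,12,4)_{18},\ \bal{11,11,6,8}{18}\\ \hline
\end{array}
\]
\begin{center}Table 2. Ramified abelian data.\end{center}
}

\end{document}
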